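\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZC}{\mathbb{C}}
\newcommand{\ZS}{\mathbb{S}}
\newcommand{\ZP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Fourier decay rates and unit distances]{Upper bounds for spherical Fourier decay rates via unit distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lower the known upper bounds for the decay rate of spherical averages of Fourier transforms of fractal measures in dimensions three and four. In $\ZR^3$ the Knapp example is not extremal for any $2\le\al<3$. In $\ZR^4$ the decay rate of two-dimensional measures is strictly less than $2$. The examples are built from well separated planar sets with many unit distances.
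\end{abstract}

\maketitle

\section{Introduction}

We study how slowly the Fourier transform of a fractal measure can decay on average over large spheres. The measures in question are the following.

\begin{definition}
Let $0<\al\le d$. A positive Borel measure $\mu$ on the unit ball of $\ZR^d$ is \emph{$\al$-dimensional} if
$$
c_\al(\mu):=\sup_{x\in\ZR^d,\ r>0} r^{-\al}\mu(B(x,r))<\infty .
$$
\end{definition}

Let $S$ be the unit sphere $\ZS^{d-1}$ or the truncated paraboloid $\ZP^{d-1}$, with surface measure $\si$. The decay rate $\be_d(\al,S)$ is the supremum of all $\be$ such that
\begin{equation}\label{eq:decay}
\|\wh\mu(R\,\cdot)\|_{L^2(S,d\si)}^2\lesssim c_\al(\mu)\|\mu\|R^{-\be}
\end{equation}
for every $R>1$ and every $\al$-dimensional $\mu$.

Mattila \cite{M} and Wolff \cite{W} determined these rates in the plane. For $d\ge3$ the rate equals $\al$ when $\al\le\frac{d-1}2$, and beyond this range one has
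$$
\be_d(\al,S)\ge
\begin{cases}
\frac{d-1}{2}, & \al\in[\frac{d-1}2,\frac d2], \quad\text{(Mattila \cite{M})}\\[2pt]
\frac{(d-1)\al}{d}, & \al\in[\frac d2,d], \quad\text{(Du \emph{et al.} \cite{DGOWWZ}, Du--Zhang \cite{DZ})}.
\end{cases}
$$
Du \cite{Du} showed that the last bound is sharp for the paraboloid when $\al\ge d-1$, and improved the upper bounds of \cite{BBCRV,LR} for both surfaces. For spheres in dimensions three and four, the best upper bounds known to us are those listed or proved in \cite{Du}:
\begin{equation}\label{eq:old3}
\be_3(\al,\ZS^2)\le\frac{\al+1}2,\qquad \al\in[1,3],\quad\text{(Knapp example)}
\end{equation}
and
\begin{equation}\label{eq:old4}
\be_4(\al,\ZS^3)\le
\begin{cases}
\al, & \al\in(0,2],\quad\text{(see \cite{M'})}\\[2pt]
\frac{\al+4}{3}, & \al\in[2,3],\quad\text{(Du \cite[Theorem 1.1]{Du})}\\[2pt]
\frac{2\al+1}{3}, & \al\in[3,4),\quad\text{(Du \cite[Theorem 1.1]{Du})}.
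\end{cases}
\end{equation}

We show that neither \eqref{eq:old3} nor \eqref{eq:old4} is sharp. The size of the gain is governed by the following variant of the unit distance problem.

\begin{definition}
A number $\de>0$ is \emph{admissible} if there is a constant $C_0$ such that, for arbitrarily large $M$, there are nonempty finite sets $Q\subset P\subset\ZR^2$ and $U\subset\ZS^1$ with these properties:
\begin{itemize}
\item[(i)] $P$ is $M^{-1/2}$-separated and has diameter at most $C_0$;
\item[(ii)] $Q+U\subset P$;
\item[(iii)] $\#U\cdot\#Q\ge C_0^{-1}M^{\de}\,\#P$.
\end{itemize}
\end{definition}

Thus $P$ has $O(M)$ points, and on average each of them has $\gtrsim M^\de$ neighbors at distance one.

\begin{theorem}\label{thm:decay}
Let $\de$ be admissible.

\noindent (a). In dimension three,
$$
\be_3(\al,\ZS^2)\le
\begin{cases}
\frac32-\de\left(\frac52-\al\right), & \al\in(1,2],\\[3pt]
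\frac{\al+1}{2}-\de\,\frac{3-\al}{2}, & \al\in[2,3).
\end{cases}
$$

\noindent (b). In dimension four,
$$
\be_4(\al,\ZS^3)\le
\begin{cases}
2-\de\,\frac{4-\al}{2}, & \al\in(1,2],\\[3pt]
\frac{\al+2}{2}-\de\,\frac{4-\al}{2}, & \al\in[2,4).
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{thm:adm}
Admissible numbers exist. In fact $\de=0.014$ is admissible.
\end{theorem}

We prove the first assertion of Theorem \ref{thm:adm} using only Minkowski's convex body theorem and Martinet's class field tower. The numerical value uses Sawin's explicit construction \cite{S}.

Part (a) of Theorem \ref{thm:decay} is strictly smaller than \eqref{eq:old3} when $2-\frac{\de}{1-2\de}<\al<3$. Part (b) is strictly smaller than \eqref{eq:old4} when $2-\frac{2\de}{2-\de}<\al<2+\frac{6\de}{1+3\de}$. Taking $\de=0.014$ gives the following.

\begin{corollary}\label{cor}
The bound \eqref{eq:old3} is not sharp for any $\al\in[1.986,\,3)$, and the bound \eqref{eq:old4} is not sharp for any $\al\in[1.986,\,2.08]$. In particular,
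$$
\be_3(2,\ZS^2)\le1.493,\qquad \be_4(2,\ZS^3)\le1.986 .
$$
\end{corollary}

Our measures are products of a Knapp example in $d-2$ variables and an arithmetic example in the other two. This splitting is the intermediate dimension trick of \cite{Du}, which grew out of \cite{B,DKWZ}. In \cite{Du}, following Luc\`a and Rogers \cite{LR}, the arithmetic factor comes from integer points on a sphere. On a circle such points give no power gain, so they correspond to $\de=0$. We replace them by projections of lattices from number fields of large degree. These were introduced in OpenAI's disproof of the Erd\H os unit distance conjecture \cite{OAI1}; see also \cite{A+,S}. What we add is that the projected sets are separated well enough to give the ball condition at every scale, with no loss in the exponent.

The closest use of number fields in restriction theory that we know is the disproof of the local Mizohata--Takeuchi conjecture by Cairo \emph{et al.} \cite{C+}. That paper also uses squares of trigonometric polynomials as weights, and obtains separation from norms of algebraic integers. Its examples live on small, nearly parabolic caps, and its weights are measured on lines rather than on balls.

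\begin{remark}
Corollary \ref{cor} bears on Mattila's approach to Falconer's distance problem.

(a). If \eqref{eq:decay} holds for the sphere with $\be\ge d-\al$, then compact sets of dimension greater than $\al$ have distance sets of positive measure \cite{M}. Du \cite{Du} showed that this cannot reach the threshold $d/2$, under the extra assumption that the same estimate holds for the paraboloid. That assumption matters, since on some lattice weights the sphere behaves better than the paraboloid \cite{IZ}. For $d\ge4$ the known spherical examples were all consistent with $\be_d(\frac d2,\ZS^{d-1})=\frac d2$.

(b). Theorem \ref{thm:decay} gives $\be_4(\al,\ZS^3)<4-\al$ for $1<\al<2+\frac{2\de}{3+\de}$, and so for $1<\al\le2.009$. Hence in $\ZR^4$ the approach cannot reach $d/2$, with no assumption on the paraboloid. A proof of Falconer's conjecture itself has been announced in \cite{OAI2}.
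\end{remark}

\begin{remark}
We do not determine any new exact value of $\be_d(\al,S)$.

(a). We obtain nothing new for the paraboloid, for spheres with $d\ge5$, or outside the ranges above. The planar construction can be used in any dimension, but for $d\ge5$ our value of $\de$ is too small to compete with \cite{Du}.

(b). The unit distance bound of Spencer, Szemer\'edi and Trotter \cite{SST} forces $\de\le\frac13$. At $\de=\frac13$, part (a) of Theorem \ref{thm:decay} would equal the lower bound $2\al/3$ on $[2,3)$. The power saving announced in \cite{OAI3} would keep admissible numbers away from $\frac13$, so Theorem \ref{thm:decay} should not be expected to close the gap.

(c). Unit distance exponents larger than Sawin's have been reported; see \cite{E} and the references there. We have not checked them. Any improvement that comes from lattices as in Lemma \ref{lem:lattice} improves Corollary \ref{cor} at once.
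\end{remark}

\noindent\textbf{Notation.} Constants implied by $\lesssim$ and $\sim$ may depend on $d$, $\al$, $\be$ and $C_0$, but never on $M$, $R$ or $\mu$. We put $t_+=\max\{t,0\}$ and $\wh\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$. The cardinality of a finite set $P$ is $\#P$, and we identify $\ZR^2$ with $\ZC$ when convenient.

\section{Proof of Theorem \ref{thm:decay} -- Spherical decay rates}

Let $d\in\{3,4\}$, $1<\al<d$ and $m=d-2$. Split the variables as
$$
x=(x',x''),\quad \xi=(\xi',\xi'')\in\ZR^m\times\ZR^2 .
$$
Define
\begin{equation}\label{eq:kappa}
\ka=
\begin{cases}
\frac52-\al, & d=3\text{ and }\al\le2,\\[2pt]
\frac{d-\al}{2}, & \text{otherwise}.
\end{cases}
\end{equation}
Take $M,P,Q,U$ as in the definition of admissibility, and define $R$ by $M=R^\ka$. Since $0<\ka<2$, we have $M\le R^2$, and $R\to\infty$ as $M\to\infty$.

For $k=1,2$ fix a smooth even function $\phi_k\ge0$ on $\ZR^k$, supported in $B(0,\frac12)$, with $\int\phi_k=1$ and $\wh\phi_k\ge0$. The convolution of a small nonnegative even bump with itself will do. Then
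\begin{equation}\label{eq:phi}
\wh\phi_k(\eta)=\int\phi_k(y)\cos(y\cdot\eta)\,dy\ge\cos1>\tfrac12\qquad\text{for }|\eta|\le2 .
\end{equation}
For $p\in P$ and $y\in\ZR^2$ set
$$
a_p=(\#P)^{-1/2}+(\#Q)^{-1/2}\,\mathbf 1_Q(p),\qquad G(y)=\sum_{p\in P}a_pe^{ip\cdot y}.
$$
Note that $\sum_p a_p^2\le4$. We test \eqref{eq:decay} on the measure
\begin{equation}\label{eq:mu}
d\mu(x)=R^{m/2}\phi_m(R^{1/2}x')\,\phi_2(x'')\,|G(Rx'')|^2\,dx ,
\end{equation}
which is positive and supported in the unit ball. The two facts we need about it are proved in the subsections below.

\begin{lemma}\label{lem:lower}
We have $\|\wh\mu(R\,\cdot)\|^2_{L^2(\ZS^{d-1})}\gtrsim M^\de R^{-d/2}$.
\end{lemma}

\begin{lemma}\label{lem:ball}
We have $\|\mu\|\lesssim1$ and $c_\al(\mu)\lesssim R^{(\al-2)_+/2}$.
\end{lemma}

Suppose that \eqref{eq:decay} holds on the sphere with exponent $\be$. The two lemmas give
$$
R^{\de\ka-d/2}\lesssim R^{(\al-2)_+/2-\be}
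$$
for arbitrarily large $R$. Therefore
$$
\be_d(\al,\ZS^{d-1})\le\frac{d+(\al-2)_+}{2}-\de\ka .
$$
Substituting \eqref{eq:kappa} gives the four bounds of Theorem \ref{thm:decay}.

\subsection{Proof of Lemma \ref{lem:lower}}
Expanding the square in \eqref{eq:mu}, we find
\begin{equation}\label{eq:muhat}
\wh\mu(R\xi)=\wh\phi_m(R^{1/2}\xi')\sum_{p,q\in P}a_pa_q\,\wh\phi_2\big(R(\xi''-(p-q))\big).
\end{equation}
Every term is nonnegative. For $u\in U$ consider the patch
$$
\Omega_u=\Big\{\big(\xi',\sqrt{1-|\xi'|^2}\,\omega\big):\ |\xi'|\le R^{-1/2},\ \omega\in\ZS^1,\ |\omega-u|<\tfrac1{2R}\Big\}\subset\ZS^{d-1}.
$$
In the coordinates $(\xi',\omega)$ the surface measure is $d\xi'\,d\omega$, so
$$
\si(\Omega_u)\sim R^{-m/2-1}=R^{-d/2}.
$$
By (ii), a translate of $U$ lies in $P$. Hence $U$ is $M^{-1/2}$-separated, and since $M^{-1/2}\ge R^{-1}$, the patches are disjoint.

If $\xi\in\Omega_u$, then $|\xi''-u|\le|\xi'|^2+\frac1{2R}\le\frac2R$. In \eqref{eq:muhat} keep only the terms with $q\in Q$ and $p=q+u$, which are present by (ii). From \eqref{eq:phi} we obtain
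$$
\wh\mu(R\xi)\ge\frac14\sum_{q\in Q}a_{q+u}a_q\ge\frac14\Big(\frac{\#Q}{\#P}\Big)^{1/2}.
$$
Now square, integrate over the patches and apply (iii):
$$
\|\wh\mu(R\,\cdot)\|^2_{L^2(\ZS^{d-1})}\gtrsim\frac{\#U\cdot\#Q}{\#P}\,R^{-d/2}\gtrsim M^\de R^{-d/2}.
$$

\subsection{Proof of Lemma \ref{lem:ball}}
Let $N(\rho)$ be the largest number of points of $P$ in a closed disc of radius $\rho$. By (i) and a comparison of areas,
$$
N(\rho)\lesssim1+M\min\{\rho,1\}^2 .
$$
Fix a Schwartz function $\psi\ge0$ on $\ZR^2$ such that $\psi\ge1$ on the unit disc and $\wh\psi$ is supported in the unit disc. For $y_0\in\ZR^2$ and $r>0$,
\begin{align*}
\int_{B(y_0,r)}|G(Ry)|^2\,dy
&\le\int\psi\Big(\frac{y-y_0}{r}\Big)|G(Ry)|^2\,dy
\le r^2\sum_{p,q\in P}a_pa_q\,\big|\wh\psi(Rr(q-p))\big|\\
&\lesssim r^2\sum_{|p-q|\le1/(Rr)}(a_p^2+a_q^2)
\lesssim r^2N\Big(\frac1{Rr}\Big).
\end{align*}
The factor $R^{m/2}\phi_m(R^{1/2}x')$ has integral $\lesssim\min\{1,rR^{1/2}\}^m$ over any ball of radius $r$ in $\ZR^m$. Consequently, for all $x$ and $r$,
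\begin{equation}\label{eq:balls}
\mu(B(x,r))\lesssim\min\{1,rR^{1/2}\}^m\,\big(r^2+M\min\{r,R^{-1}\}^2\big).
\end{equation}
Taking $r=1$ and using $M\le R^2$ shows that $\|\mu\|\lesssim1$.

Write $c_\al(\mu,r)=\sup_xr^{-\al}\mu(B(x,r))$. We apply \eqref{eq:balls} in each range of $r$.
\begin{itemize}
\item For $0<r\le R^{-1}$,
$$
c_\al(\mu,r)\lesssim MR^{m/2}r^{d-\al}\le MR^{\al-2-m/2}.
$$
\item For $R^{-1}\le r\le R^{-1/2}$,
$$
c_\al(\mu,r)\lesssim R^{m/2}r^{d-\al}+MR^{m/2-2}r^{m-\al}.
$$
The first term is at most $R^{(\al-2)/2}$. The second is monotone in $r$, and its values at the endpoints are $MR^{\al-2-m/2}$ and $MR^{\al/2-2}$.
\item For $R^{-1/2}\le r\le1$,
$$
c_\al(\mu,r)\lesssim r^{2-\al}+MR^{-2}r^{-\al}\le R^{(\al-2)_+/2}+MR^{\al/2-2}.
$$
\item For $r\ge1$, we have $c_\al(\mu,r)\le\|\mu\|\lesssim1$.
\end{itemize}
Since $M=R^\ka$, these estimates combine to
$$
c_\al(\mu)\lesssim R^{(\al-2)_+/2}+R^{\ka+\al-2-m/2}+R^{\ka+\al/2-2}.
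$$
The second exponent is at least the third exactly when $\al\ge m$. By \eqref{eq:kappa} there are three cases.
\begin{itemize}
\item If $\al\ge2$, then $\al\ge m$ and the second exponent equals $(\al-2)/2$.
\item If $d=3$ and $1<\al\le2$, then $\al\ge m$ and the second exponent equals $0$.
\item If $d=4$ and $\al\le2$, then $\al\le m$ and the third exponent equals $0$.
\end{itemize}
In each case $c_\al(\mu)\lesssim R^{(\al-2)_+/2}$. This proves Lemma \ref{lem:ball}, and with it Theorem \ref{thm:decay}.

\section{Proof of Theorem \ref{thm:adm} -- Separated sets with many unit distances}

The sets $P$ will be planar projections of pieces of lattices of high rank. Let $A,\Ga>1$. We call $(A,\Ga)$ a \emph{lattice pair} if there is $c>0$ such that the following holds for arbitrarily large $n$. There are a real normed space $(V,\|\cdot\|)$ of dimension $2n$, a full rank lattice $\La\subset V$, and a linear map $\Pi:V\to\ZC$ with $|\Pi z|\le\|z\|$, such that
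\begin{equation}\label{eq:sep}
|\Pi z|\,\|z\|^{n-1}\ge A^{-n}\qquad\text{for all }z\in\La\setminus\{0\},
\end{equation}
and
\begin{equation}\label{eq:count}
\#\{z\in\La:\ \|z\|\le1,\ |\Pi z|=1\}\ge c\,\Ga^{2n}.
\end{equation}

We use three lemmas, proved in the subsections that follow.

\begin{lemma}\label{lem:lattice}
Let $(A,\Ga)$ be a lattice pair, and let $L>1$ satisfy $\Ga(1-1/L)>1$. Then
$$
\de=\frac{\log\big(\Ga(1-1/L)\big)}{\log(2LA)}
$$
is admissible.
\end{lemma}

\begin{lemma}\label{lem:units}
There is $A>1$ such that $(A,4)$ is a lattice pair.
\end{lemma}

\begin{lemma}\label{lem:sawin}
There are a lattice pair $(A,\Ga)$ and a number $L>1$ such that
$$
\log\big(\Ga(1-1/L)\big)>0.014\,\log(2LA).
$$
\end{lemma}

Lemmas \ref{lem:lattice} and \ref{lem:units}, with $L=2$, show that $\log2/\log(4A)$ is admissible. This is the first assertion of Theorem \ref{thm:adm}. A positive number smaller than an admissible one is admissible, so Lemmas \ref{lem:lattice} and \ref{lem:sawin} give the second.

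\subsection{Proof of Lemma \ref{lem:lattice}}
The averaging step here is taken from \cite[Lemma 2]{S}. For $w\in V$ and $r>0$ let
$$
\La(w,r)=\{z\in\La:\|z-w\|\le r\}.
$$
The mean of $\#\La(w,r)$ over $w\in V/\La$ is a constant multiple of $r^{2n}$. Hence the function
$$
w\longmapsto\#\La(w,L-1)-(1-1/L)^{2n}\,\#\La(w,L)
$$
has mean zero. It vanishes outside the set of $w$ for which $\La(w,L)\ne\emptyset$, and that set has positive measure. So we can choose $w$ in that set at which the function is nonnegative. Put
$$
P=\Pi\La(w,L),\qquad Q=\Pi\La(w,L-1),\qquad U=\Pi\{z\in\La:\|z\|\le1,\ |\Pi z|=1\},
$$
and $M=(2LA)^{2n}$. By \eqref{eq:sep}, $\Pi$ is injective on $\La$. Thus $\#Q\ge(1-1/L)^{2n}\#P>0$.

The difference $z$ of two distinct points of $\La(w,L)$ has $\|z\|\le2L$. Therefore
$$
2L\ge|\Pi z|\ge A^{-n}(2L)^{-(n-1)}\ge M^{-1/2},
$$
which is (i). Property (ii) follows from the triangle inequality. Finally, \eqref{eq:count} gives
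$$
\frac{\#U\cdot\#Q}{\#P}\ge c\,\big(\Ga(1-1/L)\big)^{2n}=cM^\de ,
$$
which is (iii).

\subsection{Proof of Lemma \ref{lem:units}}
We build a quadratic form that is definite at one real place of a number field and indefinite at all the others. We then count as in the proof of Dirichlet's unit theorem. The idea of using units in fields of large degree appears in the work of Bloom, Sawin, Schildkraut and Zhelezov on sums and products \cite{BSSZ}.

By Martinet \cite{Mar}, there is a constant $D>1$ and there are totally real fields $F$ of arbitrarily large degree $n\ge2$ with discriminant $D^n$. Let $\si_1,\dots,\si_n$ be the real embeddings of $F$. They realize the ring of integers $\cO_F$ as a lattice of covolume $D^{n/2}$ in $\ZR^n$, and
\begin{equation}\label{eq:norm}
\prod_{j=1}^n|\si_j\nu|\ge1\qquad\text{for }\nu\in\cO_F\setminus\{0\}.
\end{equation}

\smallskip
\emph{Step 1: the lattice.} By Minkowski's theorem there is a nonzero $b\in\cO_F$ with
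$$
|\si_1b|\le2^{n-1}D^{n/2},\qquad|\si_jb|\le\tfrac12\quad(j\ge2).
$$
Then $|\si_1b|\ge2^{n-1}$ by \eqref{eq:norm}. So $a=1-b^2$ satisfies
$$
-4^{n-1}D^n\le\si_1a<0,\qquad\tfrac34\le\si_ja\le1\quad(j\ge2).
$$
For $z=(x,y)\in\cO_F^2$ define
$$
\tau_1z=\si_1x+i|\si_1a|^{1/2}\si_1y,\qquad\tau_j^\pm z=\si_jx\pm(\si_ja)^{1/2}\si_jy\quad(j\ge2).
$$
These maps embed $\cO_F^2$ as a lattice $\La$ in $V=\ZC\times\ZR^{2n-2}$, and we use them as coordinates on $V$. The covolume of $\La$ is
$$
D^n\,|\si_1a|^{1/2}\prod_{j\ge2}2(\si_ja)^{1/2}\le4^{n-1}D^{3n/2}.
$$
The element $\nu(z)=x^2-ay^2\in\cO_F$ satisfies
\begin{equation}\label{eq:nu}
\si_1\nu(z)=|\tau_1z|^2,\qquad\si_j\nu(z)=\tau_j^+z\cdot\tau_j^-z\quad(j\ge2).
\end{equation}
In particular $\nu(z)\neq0$ when $z\ne0$.

\smallskip
\emph{Step 2: many points with the same value of $\nu$.} Let $H=2D^{3/4}$ and fix an integer $Y\ge48H^4$. Both are independent of $n$. For $t=(t_2,\dots,t_n)\in\{1,\dots,Y\}^{n-1}$ consider the symmetric convex body
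$$
\mathcal B_t=\big\{z\in V:\ |\tau_1z|\le H,\ |\tau_j^\pm z|\le He^{\pm t_j}\ (j\ge2)\big\}.
$$
Its volume is $\pi4^{n-1}H^{2n}$, which exceeds $2^{2n}$ times the covolume of $\La$. So it contains a nonzero point $z_t\in\La$.

A given nonzero $z\in\La$ lies in at most $H^{2n}$ of these bodies. Indeed, if it lies in one of them, then \eqref{eq:nu} shows that
$$
h_j:=H^2/|\si_j\nu(z)|\ge1\qquad(1\le j\le n).
$$
The condition $z\in\mathcal B_t$ confines each $t_j$ to an interval of length $\log h_j$ that depends only on $z$. This interval contains at most $1+\log h_j\le h_j$ integers. By \eqref{eq:norm}, $\prod_{j\ge2}h_j\le\prod_{j\ge1}h_j\le H^{2n}$.

All conjugates of $\nu(z_t)$ have absolute value at most $H^2$. By \eqref{eq:norm}, the lattice $\cO_F$ is $1$-separated in the maximum norm. So $\nu(z_t)$ takes at most $(2H^2+1)^n\le(3H^2)^n$ values. It follows that one value $\nu_0$ is shared by at least
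\begin{equation}\label{eq:many}
\frac{Y^{n-1}}{H^{2n}(3H^2)^n}\ge Y^{-1}4^{2n}
\end{equation}
distinct points $z_t$.

\smallskip
\emph{Step 3: normalization.} Let $\rho=(\si_1\nu_0)^{1/2}$ and $A=He^Y$, so that $0<\rho\le H\le A$. Define
$$
\Pi z=\tau_1z/\rho,\qquad\|z\|=\max\Big\{|\Pi z|,\ \max_{j\ge2,\,\pm}|\tau_j^\pm z|/A\Big\}.
$$
The points counted in \eqref{eq:many} have $|\Pi z|=1$ and $\|z\|\le1$. This gives \eqref{eq:count} with $\Ga=4$ and $c=1/Y$. For any nonzero $z\in\La$, \eqref{eq:norm} and \eqref{eq:nu} yield
$$
1\le\rho^2|\Pi z|^2(A\|z\|)^{2n-2}\le A^{2n}|\Pi z|^2\|z\|^{2n-2},
$$
which is \eqref{eq:sep}.

\subsection{Proof of Lemma \ref{lem:sawin}}
We quote the arithmetic result behind \cite[Theorem 1]{S}. It consists of Lemmas 8, 9 and 12 of that paper, combined as in its Proposition 10, with the parameters chosen for its Theorem 1.

\begin{theorem}[Sawin]\label{thm:S}
There are constants $A,\Ga,L>1$ and $c>0$ with
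\begin{equation}\label{eq:S}
\frac{\log\big(\Ga(1-1/L)\big)}{\log(2LA+1)}>0.014
\end{equation}
for which the following holds. For arbitrarily large $n$ there are a totally real field $F$ of degree $n$, a totally imaginary quadratic extension $K/F$, a fractional ideal $I$ of $K$, and a nonzero $a\in\mathfrak n$ such that
$$
[\mathfrak n:a\cO_F]=A^{2n},\qquad\#\{z\in I:z\bar z=a\}\ge c\,\Ga^{2n}.
$$
Here $\mathfrak n$ is the fractional ideal of $F$ generated by the elements $z\bar z$ with $z\in I$.
\end{theorem}

In the notation of \cite[Proposition 10]{S}, our $L$ is the parameter $R$, our $c$ is $1/(8\lambda^2)$, and
$$
A=\prod_pp^{\frac{k(p)}{2e(p)}},\qquad
\Ga=\frac{(2\pi/e)^{1/2}}{\lambda^{1/4}(\log\lambda)^{1/2}}\prod_p\big(k(p)+1\big)^{\frac1{2e(p)f(p)}} .
$$
The left side of \eqref{eq:S} is then Sawin's exponent $0.014114\ldots$.

Choose embeddings $\tau_1,\dots,\tau_n:K\to\ZC$, one above each real embedding of $F$. They realize $I$ as a lattice $\La$ in $V=\ZC^n$. As in \cite[Lemma 4]{S}, put
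$$
\|z\|=\max_j\frac{|\tau_jz|}{|\tau_ja|^{1/2}},\qquad\Pi z=\frac{\tau_1z}{|\tau_1a|^{1/2}} .
$$
Each $z\in I$ with $z\bar z=a$ has $\|z\|=|\Pi z|=1$, so \eqref{eq:count} holds. If $z\in I$ is nonzero, then $z\bar z$ is a nonzero element of $\mathfrak n$. Hence
$$
|\Pi z|^2\|z\|^{2n-2}\ge\prod_{j=1}^n\frac{|\tau_jz|^2}{|\tau_ja|}
=\frac{[\mathfrak n:z\bar z\,\cO_F]}{[\mathfrak n:a\cO_F]}\ge A^{-2n},
$$
which is \eqref{eq:sep}. Thus $(A,\Ga)$ is a lattice pair, and \eqref{eq:S} implies the required inequality. This completes the proof of Lemma \ref{lem:sawin} and of Theorem \ref{thm:adm}.

\end{document}
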